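\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\L}{\mathcal L}
\renewcommand{\S}{\mathcal S}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{A short proof of the existence condition for strong stationary times on discrete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a reversible continuous time random walk on a graph made of a finite part and finitely many infinite branches. Copros proved that it has a finite strong stationary time for every initial distribution exactly when an explicit series converges on each branch. We give an elementary proof, which needs no dual process and no spectral theory. Each series is a mean passage time from infinity, and reversibility turns a uniform bound on mean hitting times into a strong stationary time, and conversely.
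\end{abstract}

\section{Introduction}

\subsection{Historical background}

A strong stationary time stops a Markov process at a position which has exactly the stationary distribution and is independent of the time elapsed. The notion is due to Aldous and Diaconis \cite{AD}. Diaconis and Fill \cite{DF} obtained such times as absorption times of dual processes, and Fill \cite{Fill1,Fill2} developed the theory in continuous time.

On an infinite state space, all strong stationary times may be infinite. For birth-death processes on $\N$, Gong, Mao and Zhang \cite{GMZ} showed that finiteness is equivalent to strong ergodicity, using a dual process and its spectrum. Miclo \cite{Miclo} found a criterion for diffusions on $\R$, again by duality. Copros \cite{Copros} then treated graphs with finitely many infinite branches. His proof extends Fill's intertwining beyond explosion times, builds a dual process on the connected compact subsets of a compactification of the graph, and compares this process with birth-death processes through several couplings. We know of no other proof of his theorem.

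The proof given here works with the walk itself. It goes through the boundedness of the mean hitting times of one vertex, which is a classical criterion for strong ergodicity (Isaacson and Arnold \cite{IA}; see Mao \cite{Mao} for birth-death processes). The closest earlier statement is therefore that of \cite{GMZ}. Three familiar devices are also used:
\begin{itemize}
\item cutting a time interval in two and reversing the second half, as in the comparison of separation with total variation for finite reversible chains (\cite{AD}; \cite[Chapter 4]{AF});
\item turning a Doeblin minorization into a geometric stopping time, as in the splitting of Athreya and Ney \cite{AN} and Nummelin \cite{Nummelin};
\item computing the passage time across a cut edge from a mean return time (\cite[Chapter 5]{AF}).
\end{itemize}
Our contribution is to observe that together they give Copros's theorem in full. All three are carried out below, and only the textbook facts of Section \ref{sec-markov} are assumed.

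Section \ref{sec-general} gives a criterion for an arbitrary reversible chain. Section \ref{sec-branch} computes the hitting times along a branch, and Section \ref{sec-graph} deduces the theorem.

\subsection{Reminders on Markov processes}\label{sec-markov}

Let $\S$ be a countable set with at least two points. Let $\L$ be an irreducible, nonexplosive generator on $\S$, with finite jump rates $\L_x:=-\L_{x,x}=\sum_{y\ne x}\L_{x,y}$. We suppose that it is reversible with respect to a probability measure $\mu$:
\begin{equation}\label{balance}
\mu(x)\L_{x,y}=\mu(y)\L_{y,x},\qquad \forall x,y\in\S.
\end{equation}
We write $X$ for a right continuous process with generator $\L$, $P(\cdot)$ for its transition function, $\P_x$ and $\E_x$ when it starts from $x$, and
$$\tau_y:=\inf\{t\ge0:\ X_t=y\}.$$
The probability space is taken large enough to carry an i.i.d.\ sequence of uniform variables independent of $X$. We need three standard facts, for which our reference is Norris \cite{Norris}.

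\paragraph{Reversibility and recurrence.} The measure $\mu$ is positive, $\mu P(t)=\mu$, and
\begin{equation}\label{rev}
\mu(x)P_{x,y}(t)=\mu(y)P_{y,x}(t),\qquad \forall x,y\in\S,\ \forall t\ge0.
\end{equation}
Moreover $X$ is positive recurrent (see \cite[Sections 3.5 and 3.7]{Norris}). In particular $\E_x\tau_y<\infty$ for all $x,y$, because an excursion from $y$ has finite mean length and visits $x$ with positive probability.

\paragraph{The cycle formula.} Let $R_x$ be the time of the first return to $x$ after leaving it. Then
\begin{equation}\label{cycle}
\E_x\int_0^{R_x}\ind_A(X_s)\,\mathrm ds=\frac{\mu(A)}{\mu(x)\L_x},\qquad \forall A\subset\S.
\end{equation}
Indeed, the jump chain is recurrent with invariant measure $(\mu(y)\L_y)_{y}$. It therefore visits $y$ on average $\mu(y)\L_y/(\mu(x)\L_x)$ times per excursion from $x$ \cite[Theorem 1.7.6]{Norris}, and each visit has mean length $1/\L_y$.

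\paragraph{The strong Markov property.} A \emph{randomized stopping time} is a stopping time $T$ of a filtration $(\sigma(X_s,s\le t)\vee\mathcal G)_{t\ge0}$, where the $\sigma$-algebra $\mathcal G$ is independent of $X$. The process $X$ is still Markovian in this filtration, and for $t>0$ and $y\in\S$,
\begin{equation}\label{markov}
\P(T\le t,\ X_t=y)=\E\big[\ind_{T\le t}\,P_{X_T,y}(t-T)\big].
\end{equation}
As usual, this follows by rounding $T$ up to a multiple of $t/n$, applying the simple Markov property, and letting $n\to\infty$.

\subsection{Strong stationary times on a graph}

A randomized stopping time $T$ is a \emph{strong stationary time} if, on $\{T<\infty\}$, the conditional law of $X_T$ given $T$ is $\mu$. It is called \emph{finite} if $T<\infty$ almost surely.

Let $G$ be a connected simple graph. Let $\L$ be a generator on $\S=G$ as in Section \ref{sec-markov}, such that for $x\neq y$ we have $\L_{x,y}>0$ exactly when $x$ and $y$ are adjacent. An \emph{infinite branch} is an injective map $\varphi\colon\N=\{0,1,\dots\}\to G$ such that, for every $n\ge1$, the neighbours of $\varphi(n)$ are exactly $\varphi(n-1)$ and $\varphi(n+1)$. We suppose that there are infinite branches $\varphi_i$, $i\in I:=\{1,\dots,N\}$, for which
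$$C:=G\setminus\{\varphi_i(n):\ i\in I,\ n\ge1\}$$
is finite and nonempty. This covers all the graphs of \cite{Copros}: the set $C$ consists of the center of the graph and the vertices $\varphi_i(0)$, and for $G=\Z$ one takes $\varphi_1(n)=n$, $\varphi_2(n)=-n$ and $C=\{0\}$. We set
\begin{equation}\label{mui}
\mu^i(n):=\prod_{k=0}^{n-1}\frac{\L_{\varphi_i(k),\varphi_i(k+1)}}{\L_{\varphi_i(k+1),\varphi_i(k)}}=\frac{\mu(\varphi_i(n))}{\mu(\varphi_i(0))},
\end{equation}
where the second equality comes from \eqref{balance}. The result to be proved is the following.

\begin{thm}[{Copros \cite[Theorem 1.1]{Copros}}]\label{main}
A finite strong stationary time of $X$ exists for every initial distribution if and only if
\begin{equation}\label{cond}
\Sigma_i:=\sum_{j=1}^{\infty}\mu^i(j+1)\sum_{k=1}^{j}\frac{1}{\mu^i(k)\L_{\varphi_i(k),\varphi_i(k+1)}}<\infty,\qquad\forall i\in I.
\end{equation}
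\end{thm}

\begin{rem}
The theorem is stated in \cite{Copros} under the additional hypothesis $\sum_x\mu(x)\L_x<\infty$, which we do not need. Reversibility can be removed as well (Remark \ref{rem-nonrev}). Under \eqref{cond}, we obtain one stopping rule that works for all initial distributions.
\end{rem}

\section{A result on reversible chains}\label{sec-general}

In this section $\L$ is any generator as in Section \ref{sec-markov}, and the graph plays no role.

\begin{prop}\label{general}
For any $o\in\S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has a finite strong stationary time for every initial distribution;
\item started from $o$, $X$ has a strong stationary time which is finite with positive probability;
\item $M:=\sup_{x\in\S}\E_x\tau_o<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii).

\paragraph{(ii) implies (iii).} Let $T$ be as in (ii), and choose $t>0$ with $p:=\P_o(T\le t)>0$. We condition on $T$ in \eqref{markov} and use the stationarity of $\mu$. For every $x\in\S$, this gives
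\begin{equation}\label{from-o}
P_{o,x}(t)\ \ge\ \E_o\Big[\ind_{T\le t}\sum_{z\in\S}\mu(z)P_{z,x}(t-T)\Big]\ =\ p\,\mu(x).
\end{equation}
By \eqref{rev}, it follows that
$$\P_x(\tau_o\le t)\ \ge\ P_{x,o}(t)\ \ge\ p\,\mu(o),\qquad\forall x\in\S.$$
The Markov property at the times $t,2t,\dots$ now gives $\P_x(\tau_o>nt)\le(1-p\mu(o))^n$. Summing over $n\ge0$, we get $M\le t/(p\mu(o))$.

\paragraph{(iii) implies (i).} Let $t:=2M>0$. By Markov's inequality, $X$ reaches $o$ by time $t$ with probability at least $1/2$, from any starting point. Once there, it stays for a further time $t$ with probability $e^{-t\L_o}$. Hence
\begin{equation}\label{to-o}
P_{x,o}(t)\ \ge\ c:=\tfrac12e^{-t\L_o},\qquad\forall x\in\S.
\end{equation}
By \eqref{rev}, $P_{o,y}(t)=\mu(y)P_{y,o}(t)/\mu(o)\ge c\,\mu(y)$. With $h:=2t$ and $\varepsilon:=c^2$, we obtain
\begin{equation}\label{minor}
P_{x,y}(h)\ \ge\ P_{x,o}(t)P_{o,y}(t)\ \ge\ \varepsilon\,\mu(y),\qquad\forall x,y\in\S.
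\end{equation}

Now give $X$ any initial distribution. Put $Y_n:=X_{nh}$, let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of $X$, and define
$$K:=\inf\Big\{n\ge1:\ U_n\le\frac{\varepsilon\,\mu(Y_n)}{P_{Y_{n-1},Y_n}(h)}\Big\},\qquad T:=hK.$$
Then $T$ is a randomized stopping time. The ratio above is at most $1$ by \eqref{minor}, and the event $\{K\ge n\}$ depends only on $Y_0,\dots,Y_{n-1}$ and $U_1,\dots,U_{n-1}$. So for $n\ge1$ and $y\in\S$,
$$\P(K=n,\ Y_n=y)=\sum_{x\in\S}\P(K\ge n,\ Y_{n-1}=x)\,P_{x,y}(h)\,\frac{\varepsilon\,\mu(y)}{P_{x,y}(h)}=\varepsilon\,\P(K\ge n)\,\mu(y).$$
Summing over $y$ gives $\P(K=n)=\varepsilon\,\P(K\ge n)$. Thus $K$ is geometric with parameter $\varepsilon$, and $T$ is almost surely finite. The last display then reads
$$\P(T=nh,\ X_T=y)=\P(T=nh)\,\mu(y),$$
so $T$ is a strong stationary time.
\end{proof}

\begin{rem}\label{rem-finite}
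If $M=\infty$, then for every finitely supported initial distribution $\mu_0$, every strong stationary time $T$ is almost surely infinite. Otherwise $p:=\P(T\le t)>0$ for some $t>0$, and $\mu_0P(t)\ge p\mu$ as in \eqref{from-o}. By irreducibility, $P_{o,\cdot}(1)\ge\delta\mu_0$ for some $\delta>0$. Hence $P_{o,\cdot}(1+t)\ge\delta p\mu$, and the argument following \eqref{from-o} gives $M<\infty$. This is the form of the negative statement reached at the end of \cite{Copros}.
\end{rem}

\section{Hitting times along a branch}\label{sec-branch}

We return to the graph $G$ and fix a vertex $o\in C$. On a branch, $X$ moves as a birth-death process, and $\Sigma_i$ is the mean time it needs to come down from infinity to $\varphi_i(1)$.

\begin{Lem}\label{branch}
For every $i\in I$, we have in $[0,\infty]$:
$$\sup_{n\ge1}\E_{\varphi_i(n)}\tau_o=\E_{\varphi_i(1)}\tau_o+\Sigma_i.$$
\end{Lem}

\begin{proof}
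We write $n$ for the vertex $\varphi_i(n)$. Let $k\ge1$ and $A_k:=\{k+1,k+2,\dots\}$. The only edge between $A_k$ and its complement joins $k+1$ to $k$.

With probability $\L_{k,k+1}/\L_k$, an excursion from $k$ begins with a jump to $k+1$, and it then remains in $A_k$ until it ends. Otherwise it never visits $A_k$. The cycle formula \eqref{cycle} therefore gives
$$\frac{\L_{k,k+1}}{\L_k}\,\E_{k+1}\tau_k=\frac{\mu(A_k)}{\mu(k)\L_k}.$$
Since $o\notin A_k$, the walk must pass through $k$ to go from $k+1$ to $o$. By the strong Markov property,
$$\E_{k+1}\tau_o=\E_k\tau_o+\E_{k+1}\tau_k=\E_k\tau_o+\frac{1}{\mu(k)\L_{k,k+1}}\sum_{j\ge k}\mu(j+1).$$
Thus $\E_n\tau_o$ increases with $n$, and its limit is
$$\E_1\tau_o+\sum_{1\le k\le j}\frac{\mu(j+1)}{\mu(k)\L_{k,k+1}}.$$
By \eqref{mui}, this double sum is $\Sigma_i$.
\end{proof}

\section{Random walk on the graph}\label{sec-graph}

\begin{proof}[Proof of Theorem \ref{main}]
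By Lemma \ref{branch},
$$\sup_{x\in G}\E_x\tau_o=\max\Big\{\max_{x\in C}\E_x\tau_o,\ \max_{i\in I}\big(\E_{\varphi_i(1)}\tau_o+\Sigma_i\big)\Big\}.$$
The sets $C$ and $I$ are finite, and each $\E_x\tau_o$ is finite by positive recurrence. So the left-hand side is finite if and only if \eqref{cond} holds, and Proposition \ref{general} concludes the proof.
\end{proof}

\begin{rem}\label{rem-nonrev}
Theorem \ref{main} remains true if \eqref{balance} is weakened to $\mu\L=0$. The process is then still positive recurrent, and \eqref{cycle} and \eqref{markov} still hold. The reversed generator $\hat\L_{x,y}:=\mu(y)\L_{y,x}/\mu(x)$ is irreducible and nonexplosive, with stationary distribution $\mu$, and \eqref{rev} is replaced by $\mu(x)P_{x,y}(t)=\mu(y)\hat P_{y,x}(t)$ \cite[Theorem 3.7.1]{Norris}.

On a branch, an excursion from $k\ge0$ makes as many jumps from $k$ to $k+1$ as from $k+1$ to $k$. Taking expectations with \eqref{cycle} gives $\mu(k)\L_{k,k+1}=\mu(k+1)\L_{k+1,k}$. Hence \eqref{mui} holds, and $\L$ and $\hat\L$ have the same rates along the branches. Lemma \ref{branch} then applies to both generators, so \eqref{cond} is equivalent to $M<\infty$, and also to $\hat M<\infty$, where $\hat M$ is defined as $M$ for the reversed process.

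If a finite strong stationary time exists from $o$, then \eqref{from-o} gives $\hat P_{x,o}(t)\ge p\mu(o)$ for all $x$, so $\hat M<\infty$. Conversely, under \eqref{cond}, take $t:=2\max(M,\hat M)$. Since $\hat\L_o=\L_o$, the bound \eqref{to-o} holds for both $P$ and $\hat P$. This yields \eqref{minor}, and $T$ is constructed as before.
\end{rem}

\end{document}
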